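\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qW}{\operatorname{qW}}
\newcommand{\qQ}{\operatorname{q\QQ}}
\newcommand{\qq}{\sim_{\QQ}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{case}[equation]{}

\title{$\QQ$-Fano threefolds of large Fano index via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

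\begin{document}

\begin{abstract}
We give a short proof of Prokhorov's characterization of weighted
projective spaces among $\QQ$-Fano threefolds of large Fano index.
The analysis of Sarkisov links is replaced by one Jacobian derivation
of the Cox ring.
\end{abstract}
\maketitle

\section{Introduction}

Kobayashi and Ochiai \cite{KO} showed that among smooth Fano varieties
of a given dimension, projective space is singled out by the
divisibility of its canonical class. This note concerns the analogous
statements for singular threefolds, where the extremal varieties are
weighted projective spaces.

By a \emph{terminal Fano threefold} we mean a complex projective
threefold $X$ with terminal singularities and ample $-K_X$. It is a
\emph{$\QQ$-Fano threefold} if in addition it is $\QQ$-factorial of
Picard number one. We write $\qW(X)$, respectively $\qQ(X)$, for the
largest integer $q$ such that $-K_X\sim qA$, respectively $-K_X\qq qA$,
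with $A$ a Weil divisor.

\begin{theorem}[{Suzuki \cite[Theorem 0.3]{Su}}]\label{th-suzuki}
The index $\qW$ of a $\QQ$-Fano threefold belongs to
$\{1,\dots,11,13,17,19\}$.
\end{theorem}

Suzuki's proof is an enumeration of the numerical data allowed by the
Riemann--Roch formula. It left open whether index $19$ forces
$X\simeq\PP(3,4,5,7)$ and whether index $10$ occurs
\cite[Questions 2 and 3]{Su}. Both questions are answered by the
following theorem, of which we give a new proof.

\begin{theorem}[{Prokhorov \cite[Theorem 1.4]{Pr}}]\label{th-main}
For a $\QQ$-Fano threefold $X$, the number $q=\qQ(X)$ belongs to
$\{1,\dots,11,13,17,19\}$. Moreover:
\begin{enumerate}
\item $q=19$ implies $X\simeq\PP(3,4,5,7)$;
\item $q=17$ implies $X\simeq\PP(2,3,5,7)$;
\item $q=13$ and $\dim|-K_X|>5$ imply $X\simeq\PP(1,3,4,5)$;
\item $q=11$ and $\dim|-K_X|>10$ imply $X\simeq\PP(1,2,3,5)$;
\item $q\neq10$;
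\item if $q\ge7$ and $-K_X\qq qA\qq qA_1$ for distinct effective Weil
divisors $A$ and $A_1$, then $X\simeq\PP(1,1,2,3)$;
\item $\qW(X)=5$ and $\dim|-\frac15K_X|>1$ imply $X\simeq\PP(1,1,1,2)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Pr} starts from the numerical data and analyses a
Sarkisov link separately for each of the indices $10,11,13,17,19$. It
relies on the classification of divisorial contractions to quotient
points, on the Mori--Prokhorov theorems on conic bundles and del Pezzo
fibrations, on the bound $-K_X^3\le125/2$ for non-Gorenstein
$\QQ$-Fanos, and on classifications by Fujita and Sano. Some parts have
other proofs. Prokhorov and Reid \cite[\S3]{PR} derive (vii) from a
computer search and the same degree bound, and indicate a similar
argument for (vi) when $A\sim A_1$. Part (v) also follows from the
numerical data and the inequality $c_1^3<4c_1c_2$ of Liu and Liu
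\cite[Theorem 1.1]{LL}, which rests on Langer's inequality and the
theory of foliations.

We treat all seven parts by one construction. Three sections $x,y,z$ of
degrees $a,b,c$ define a derivation $\delta=\operatorname{Jac}(x,y,z,\cdot)$
of the Cox ring $R$ of $X$, which lowers degrees by $m=q-a-b-c$. The
orbits of such a derivation give rational curves covering $X$, and this
bounds $m$. In our cases the bound leaves no room to divide $\delta$ by a
non-constant element, and Euler's identity then gives
$\ker\delta=\CC[x,y,z]$. For $q=10$ this is quickly contradictory. In the
other cases Riemann--Roch supplies a section $w\notin\CC[x,y,z]$ of
degree $m$. Then $\delta w$ is a non-zero constant, whence
$R=\CC[x,y,z,w]$.

Apart from standard general results, the only input is the numerical
enumeration of Suzuki and Brown--Suzuki (Theorems \ref{th-suzuki} and
\ref{th-list}). It is computer-assisted, it precedes \cite{Pr}, and we do
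not reprove it. The further computer searches of \cite{Pr}, including
those behind (vi) and (vii), are not needed. No result of \cite{Pr},
\cite{PR} or \cite{LL} is used.

Several ingredients have precedents. Wahl \cite{Wa} used derivations of
negative degree to characterize $\PP^n$. Jacobian derivations and
additive group actions on cones are standard in affine geometry; see
\cite{Da}, \cite{KPZ}. Lemma \ref{lem-bound} is an elementary counterpart
of the bound for rank one foliations in \cite[Proposition 3.8]{LL}, and
compares the same two degrees of a rational curve. Jiang \cite{Ji}
recovers certain Fano hypersurfaces from their numerical data by a
different method. The passage to a cover and Lemma \ref{lem-mmp} follow
\cite{Pr}.

\section{Preliminaries and the orbifold Riemann--Roch formula}

\begin{case}\label{ss-RR}
\textbf{Riemann--Roch.}
Let $W$ be a terminal Fano threefold. Its singularities are isolated.
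Near a point of index $r$, every $\QQ$-Cartier Weil divisor $D$ is
linearly equivalent to a multiple of $K_W$ \cite[Corollary 5.2]{Ka88}.
Hence $rD$ is Cartier there, and if $K_W$ is divisible by $q$ in
$\Cl(W)$, then $\gcd(q,r)=1$.

Let $\B$ be the basket of $W$, a collection of points $P$ of type
$\frac1{r_P}(1,-1,b_P)$ with $\gcd(b_P,r_P)=1$. A point of $W$ of index
$r>1$ contributes basket points whose indices divide $r$, at least one of
them of index $r$. Put
$\theta_P(n)=\overline n(r_P-\overline n)/(2r_P)$, where $\overline n$ is
the residue of $n$ modulo $r_P$. If $D\sim i_PK_W$ near $P$, with
$i_P\ge0$, then by \cite[10.2, 10.3]{Re}
\begin{gather*}
\chi(D)=1+\frac{D(D-K_W)(2D-K_W)+D\cdot c_2}{12}+\sum_{P\in\B}c_P(D),\\
c_P(D)=-i_P\frac{r_P^2-1}{12r_P}+\sum_{j=0}^{i_P-1}\theta_P(b_Pj),
\qquad
-K_W\cdot c_2+\sum_{P\in\B}\Bigl(r_P-\frac1{r_P}\Bigr)=24.
\end{gather*}
Here $c_P(D)$ depends only on $i_P$ modulo $r_P$. Subtracting the
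formulas for $D$ and $D+K_W$ gives
\begin{equation}\label{eq-diff}
\chi(D)-\chi(D+K_W)=2-\tfrac12K_W\cdot D^2-\sum_{P\in\B}\theta_P(b_Pi_P).
\end{equation}
By Kawamata--Viehweg vanishing, $\chi(D)=h^0(D)$ whenever $D-K_W$ is
ample. If $W$ is a $\QQ$-Fano threefold, then $-K_W\cdot c_2>0$
\cite{Ka92}, that is,
\begin{equation}\label{eq-24}
\sum_{P\in\B}(r_P-1/r_P)<24.
\end{equation}
\end{case}

The next lemma is the analogue of Nikulin's fixed point count for K3
surfaces \cite{Ni}; compare \cite[\S2]{Pr}.

\begin{lemma}\label{lem-torsion}
Let $\Xi\in\Cl(W)$ have prime order $p$, and let $\B^\Xi$ consist of the
basket points at which $\Xi$ is not Cartier. Then $p\mid r_P$ for all
$P\in\B^\Xi$, and
\[
\sum_{P\in\B^\Xi}r_P=\frac{24p}{p+1}.
\]
In particular, $p+1$ divides $24$, and the sum is at least $16$.
\end{lemma}

\begin{proof}
For $0<j<p$, vanishing and Serre duality give $\chi(j\Xi)=0$ and
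$\chi(j\Xi+K_W)=-\chi(-j\Xi)=0$. So \eqref{eq-diff} reads
$\sum_{\B^\Xi}\theta_P(jb_Pi_P)=2$, where $\Xi\sim i_PK_W$ near $P$. For
$P\in\B^\Xi$ the class of $b_Pi_P$ has order $p$ in $\ZZ/r_P$. Summing
over $j$, we get
\[
2(p-1)=\sum_{P\in\B^\Xi}r_P\sum_{l=1}^{p-1}\frac{l(p-l)}{2p^2}
=\frac{p^2-1}{12p}\sum_{P\in\B^\Xi}r_P.\qedhere
\]
\end{proof}

\begin{theorem}[\cite{Su}, \cite{BS}]\label{th-list}
Let $X$ be a $\QQ$-Fano threefold with $-K_X\sim qA$, where
$q=\qW(X)\ge10$. Then the indices of the basket and the Hilbert series
$\sum h^0(nA)t^n$ are given by one of the following rows.
\[
\begin{array}{c|c|l|c}
q&\B&\text{Hilbert series}&\dim|-K_X|\\ \hline
10&(7,11)&1+t^2+2t^3+2t^4+4t^5+\cdots&13\\
11&(2,3,5)&\text{as for }\PP(1,2,3,5)&23\\
11&(2,5,7)&\text{as for }X_{12}\subset\PP(1,4,5,6,7)&10\\
11&(2,2,3,4,7)&\text{as for }X_{10}\subset\PP(2,3,4,5,7)&8\\
13&(3,4,5)&\text{as for }\PP(1,3,4,5)&19\\
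13&(2,3,3,5,7)&\text{as for }X_{12}\subset\PP(3,4,5,6,7)&5\\
17&(2,3,5,7)&\text{as for }\PP(2,3,5,7)&12\\
19&(3,4,5,7)&\text{as for }\PP(3,4,5,7)&8
\end{array}
\]
\end{theorem}

The table is read off from \cite{BS} as follows. By
\cite[Theorem 1 and \S3]{BS}, the conditions \eqref{eq-24},
$0<(4q^2-3q)A^3\le-4K_X\cdot c_2$, and $\chi(-nA)=0$ for $0<n<q$ leave
$1,3,2,1,1$ series for $q=10,11,13,17,19$. The series determines the
basket \cite{Fl}. The seven models with $q\ge11$ are listed in
\cite[\S4 and Table 1]{BS}. The solution for $q=10$ is
$\B=\{\frac17(1,-1,2),\frac1{11}(1,-1,4)\}$, $A^3=2/77$, as substitution
in \ref{ss-RR} confirms.

\begin{lemma}\label{lem-mmp}
If $W$ is a terminal Fano threefold and $K_W$ is divisible by $n\ge4$ in
$\Cl(W)$, then $n$ divides $\qW(W')$ for some $\QQ$-Fano threefold $W'$.
\end{lemma}

\begin{proof}
The minimal model program, applied to a small $\QQ$-factorialization of
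$W$, ends with a Mori fiber space $W'$, and $K_{W'}$ is still divisible
by $n$. The canonical class of $\PP^1$ or of a smooth del Pezzo surface
is not divisible by $n$, so the base is a point. Finally, an element of
an abelian group divisible by two integers is divisible by their least
common multiple. Thus $n\mid\qW(W')$.
\end{proof}

\begin{case}\label{ss-cox}
\textbf{Notation.}
From now on $X$ is a $\QQ$-Fano threefold, $q=\qQ(X)$, and
$-K_X\qq qA$. The group $\Cl(X)$ is finitely generated of rank one, so
$\Cl(X)=\ZZ A\oplus T$ with $T$ finite. Let
\[
Y=\Spec_X\bigoplus_{\Xi\in T}\OOO_X(\Xi)\longrightarrow X
\]
be the abelian cover defined by $T$, let $G$ be its Galois group, and let
$H$ be the pull-back of $A$. The cover is \'etale over the smooth locus
and trivializes $T$. Hence $Y$ is a terminal Fano threefold
\cite[Proposition 5.20]{KM} with $-K_Y\sim qH$. The Cox ring of $X$ is
the normal domain
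\[
R=\bigoplus_{n\ge0}R_n,\qquad
R_n=H^0(Y,nH)=\bigoplus_{\Xi\in T}H^0(X,nA+\Xi).
\]
We have $R_0=\CC$ and $Y=\Proj R$. A \emph{section} of degree $n$ will
mean a non-zero element of some $H^0(X,nA+\Xi)$, that is, an eigenvector
of $G$ in $R_n$. Sections span $R_n$, and every effective divisor on $X$
is the divisor of a section. If $T=0$, then $Y=X$ and $H=A$.
\end{case}

The set in Theorem \ref{th-suzuki} contains all divisors of its elements.
So Lemma \ref{lem-mmp}, applied to $Y$, proves the first assertion of
Theorem \ref{th-main}.

\section{Construction of a derivation}

Assume that $q\ge3$. Let $V=\Spec R$ be the four-dimensional cone over
$Y$, and let $U\subset V$ be the part of the punctured cone lying over the
smooth locus of $Y$. It is a $\CC^*$-bundle over that locus, and
$\dim(V\setminus U)\le1$. In particular, $\OOO(U)=R$. A $\CC$-linear
derivation of $R$ has \emph{degree} $-m$ if it maps each $R_n$ to
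$R_{n-m}$.

\begin{lemma}\label{lem-bound}
Suppose that $R$ has a non-zero derivation $\delta$ of degree $-m<0$.
Then there are a point of $Y$, of index $r\ge1$, and an integer $k$ such
that
\[
\frac2q<\frac kr\le\frac1m.
\]
In particular, $2m<q$ and $m\le r$.
\end{lemma}

\begin{proof}
Since $\delta^j(R_n)=0$ for $j>n/m$, the formula $t\mapsto\exp(t\delta)$
defines a non-trivial action of the additive group on $V$. The orbits
meeting $V\setminus U$ fill a set of dimension at most $2$, so the orbit
of a very general point $v$ lies in $U$. Its projection to $Y$ is not
constant, because every morphism $\mathbb A^1\to\CC^*$ is constant. We
obtain a non-constant morphism $\gamma\colon\PP^1\to Y$ which maps
$\mathbb A^1$ into the smooth locus. Let $r$ be the index of the point
$\gamma(\infty)$. Then $rH$ is Cartier along the curve, so
$\deg\gamma^*H=k/r$ with $k\in\ZZ$.

Choose $N$ such that $NH$ is very ample. In the corresponding embedding,
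$\gamma$ is given by the polynomials $\sum_j(\delta^jf)(v)\,t^j/j!$ with
$f\in R_N$. Their degrees are at most $N/m$. Hence $k/r\le1/m$.

On a resolution of $Y$, a rational curve through a very general point is
free \cite[Theorem II.3.11]{Ko}, so its anticanonical degree is at least
$2$. The discrepancies are non-negative, and therefore
$qk/r=-\deg\gamma^*K_Y\ge2$. Equality would give $q\mid2r$, which is
impossible since $\gcd(q,r)=1$.
\end{proof}

\begin{lemma}\label{lem-euler}
Let $x_1,\dots,x_l\in R$ be homogeneous of positive degrees. Suppose that
the zero locus of $dx_1\wedge\dots\wedge dx_l$ on $U$ has codimension at
least $2$. Then every homogeneous $f\in R$ that is algebraic over
$\CC(x_1,\dots,x_l)$ belongs to $\CC[x_1,\dots,x_l]$.
\end{lemma}

\begin{proof}
We use induction on $\deg f$, the case of degree $0$ being clear.
Differentiating the minimal polynomial of $f$ gives $df=\sum f_i\,dx_i$
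with $f_i\in\CC(x_1,\dots,x_l,f)$. The $f_i$ are regular wherever the
$dx_i$ are linearly independent, so $f_i\in R$ by normality. They are
uniquely determined, hence homogeneous of degrees $\deg f-\deg x_i$. By
induction they are polynomials in $x_1,\dots,x_l$. Contracting with the
Euler vector field gives $(\deg f)f=\sum(\deg x_i)\,x_if_i$, so $f$ is
such a polynomial too.
\end{proof}

\begin{case}\label{ss-jac}
\textbf{The Jacobian derivation.}
On the smooth locus of $Y$, write a generator of
$\OOO_Y(K_Y+qH)\simeq\OOO_Y$ locally as $\omega\otimes s^q$, where $s$
generates $\OOO_Y(H)$. The expressions $s^q\,\omega\wedge ds/s$ glue to a
nowhere vanishing $4$-form $\Omega$ on $U$, homogeneous of degree $q$.
Let $x,y,z$ be algebraically independent sections of degrees $a,b,c$, and
put $m=q-a-b-c$. Then
\[
\delta f=\frac{dx\wedge dy\wedge dz\wedge df}{\Omega}\in\OOO(U)=R
\]
defines a non-zero derivation of $R$ of degree $-m$. Its kernel is graded
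and consists of the elements algebraic over $\CC(x,y,z)$.
\end{case}

\begin{proposition}\label{prop-main}
In the situation of \textup{\ref{ss-jac}}, assume that $m>0$ and that
\begin{itemize}
\item[$(*)$] for every $e>0$ with $R_e\ne0$, the ring $R$ has no non-zero
derivation of degree $-m-e$.
\end{itemize}
Then $\ker\delta=\CC[x,y,z]$. If moreover $R_m\ne\CC[x,y,z]_m$, then $R$
is the polynomial ring in $x,y,z$ and a section $w$ of degree $m$, so
that $Y\simeq\PP(a,b,c,m)$.
\end{proposition}

\begin{proof}
Suppose that the zero locus of $dx\wedge dy\wedge dz$ on $U$ contains
divisors. Their union is invariant under $\CC^*\times G$. Hence it is the
preimage of a reduced divisor on $X$, and is cut out by a section $h$ of
some degree $e>0$. Every $\delta f$ is divisible by $h$, so $\delta/h$ is
a derivation of $R$ of degree $-m-e$, contrary to $(*)$. Thus Lemma
\ref{lem-euler} applies and gives $\ker\delta=\CC[x,y,z]$.

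If $w\in R_m$ is a section outside $\CC[x,y,z]$, then $\delta w$ is a
non-zero element of $R_0=\CC$. So $dx\wedge dy\wedge dz\wedge dw$ has no
zeros on $U$. Since $\dim V=4$, Lemma \ref{lem-euler} now gives
$R=\CC[x,y,z,w]$.
\end{proof}

The following lemma provides the three independent sections.

\begin{lemma}\label{lem-pencil}
Let $x,y$ be sections of coprime degrees $a,b$ that define distinct prime
divisors on $X$. Assume either that $T=0$, or that $a=b=1$ and $H$ is not
divisible in $\Cl(Y)$. Then for every section $z\notin\CC[x,y]$, the
elements $x,y,z$ are algebraically independent.
\end{lemma}

\begin{proof}
The divisors $S_x,S_y$ of $x,y$ on $Y$ have no common component. So
$\varphi=y^a/x^b\in\CC(Y)$ is not constant, and $x,y$ are algebraically
independent. A resolution of $Y$ has irregularity zero, so the algebraic
closure of $\CC(\varphi)$ in $\CC(Y)$ is a rational function field
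$\CC(t)$. The members $F_\lambda$, $\lambda\in\PP^1$, of the pencil
defined by $t$ are non-zero and pairwise without common components, and a
function $g(t)$ has divisor $\sum\ord_\lambda(g)F_\lambda$ on $Y$.

Let $d$ be the degree of $\varphi$ as a function of $t$. If $T=0$, then
$S_x$ and $S_y$ are prime. As $\varphi$ has divisor $aS_y-bS_x$, it has
just one zero and one pole on $\PP^1$, both of order $d$; so $d$ divides
$a$ and $b$. If $a=b=1$, then $H\sim dF_\lambda$. Under either assumption
$d=1$, and we may take $t=\varphi$.

Suppose that $z$ is algebraic over $\CC(x,y)$, and write $\deg z=ia+jb$
with $i,j\in\ZZ$. The function $z/(x^iy^j)\in\CC(Y)$ has degree zero, so
it is algebraic over $\CC(\varphi)$ and hence lies in $\CC(\varphi)$. Its
poles are contained in $F_0\cup F_\infty$, so it is a Laurent polynomial
in $\varphi$. Thus $z$ is a homogeneous Laurent polynomial in $x,y$. Its
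monomials have pairwise distinct orders along each component of $S_x$ and
of $S_y$. Since $z$ is regular, no exponent is negative, and
$z\in\CC[x,y]$.
\end{proof}

\section{Case $\qQ(X)=10$}

Suppose first that $\qW(X)=10$. By Theorem \ref{th-list}, $\B=(7,11)$.
Lemma \ref{lem-torsion} gives $T=0$, so $q=10$, $Y=X$, and
\[
\dim R_n=0,\ 1,\ 2,\ 2,\ 4\qquad\text{for}\quad n=1,\dots,5.
\]
Let $x$ span $R_2$ and let $y,z$ be a basis of $R_3$. As $R_1=0$, these
sections define prime divisors. They are algebraically independent by
Lemma \ref{lem-pencil}, and their Jacobian derivation $\delta$ has degree
$-2$. The interval $(\frac15,\frac14]$ contains no fraction with
denominator $1$, $7$ or $11$. By Lemma \ref{lem-bound} there is no
non-zero derivation of degree $\le-4$. Since $R_1=0$, condition $(*)$
holds, and $\ker\delta=\CC[x,y,z]$.

The parts of $\ker\delta$ of degrees $4$, $5$ and $7$ are $xR_2$, $xR_3$
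and $x^2R_3$. Choose $u\in R_4\setminus xR_2$ and
$v\in R_5\setminus xR_3$. Then $\delta v\ne0$. Both $\delta u\in R_2$ and
$\delta v\in R_3$ are killed by $\delta$, so
\[
u\,\delta v-v\,\delta u\in(\ker\delta)_7=x^2R_3.
\]
As $\delta u\in\CC x$, the prime element $x$ divides $u\,\delta v$. But it
does not divide $u$, and it does not divide $\delta v$ because $R_1=0$.

Hence no $\QQ$-Fano threefold has $\qW=10$. Combining this with Theorem
\ref{th-suzuki} and Lemma \ref{lem-mmp}, we obtain the following
statement, whose case $W=Y$ is part (v) of Theorem \ref{th-main}.

\begin{corollary}\label{cor-list}
If $W$ is a terminal Fano threefold and $K_W$ is divisible by $n>0$ in
$\Cl(W)$, then $n\in\{1,\dots,9,11,13,17,19\}$.
\end{corollary}

\section{Cases $\qQ(X)=11$, $13$, $17$ and $19$}

\begin{lemma}
If $q\in\{11,13,17,19\}$, then $A$ can be chosen so that $-K_X\sim qA$.
\end{lemma}

\begin{proof}
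Since $K_X+qA\in T$, it is enough to show that $T$ has no element $\Xi$ of
order $q$. If it has one, then by Lemma \ref{lem-torsion} we have $q=11$
and $\B^\Xi=(11,11)$ or $(22)$. By \eqref{eq-24}, any other basket point
has index $2$. So $22K_X$ is Cartier, and so is $22K_Y$. The indices of
the points of $Y$ are prime to $11$, hence $2H$ is Cartier. Then
$\chi(2nH)$ is a cubic polynomial in $n$. It vanishes at
$n=-1,\dots,-5$, which is absurd.
\end{proof}

\begin{case}
\textbf{Proof of (i)--(iv) of Theorem \ref{th-main}.}
By the lemma, Theorem \ref{th-list} applies. Under the hypotheses of
(i)--(iv) it shows that $X$ has the basket and the Hilbert series of
$\PP(a,b,c,m)$, where $q=a+b+c+m$ and
\[
(a,b,c,m)=(3,4,5,7),\quad(2,3,5,7),\quad(1,3,4,5),\quad(1,2,3,5),
\]
respectively. The indices in the basket are pairwise coprime and at most
$m\le7$. So $T=0$ by Lemma \ref{lem-torsion}, and $Y=X$.

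Take a section $x\in R_a$. The Hilbert series shows that $R_n=\CC[x]_n$
for $n<b$, and that there are sections $y\in R_b\setminus\CC[x]$ and
$z\in R_c\setminus\CC[x,y]$. Neither $x$ nor $y$ is a product of sections
of smaller degree, so they define distinct prime divisors. By Lemma
\ref{lem-pencil}, the sections $x,y,z$ are algebraically independent. No
point of $X$ has index greater than $m$, so $(*)$ holds by Lemma
\ref{lem-bound}. The Hilbert series also gives $R_m\ne\CC[x,y,z]_m$.
By Proposition \ref{prop-main}, $X\simeq\PP(a,b,c,m)$. \qed
\end{case}

\section{Cases with several sections of degree one}

It remains to prove (vi) and (vii), so let $q\ge5$. No number in
Corollary \ref{cor-list} is a proper multiple of an integer $\ge5$.
Consequently $H$ is not divisible in $\Cl(Y)$, and $\qW(X)=5$ implies
$q=5$. In both (vi) and (vii) we therefore have linearly independent
sections $x,y$ of degree one. Their divisors on $X$ are distinct and
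prime, so Lemma \ref{lem-pencil} applies to them.

\begin{case}
\textbf{Riemann--Roch on $Y$.}
Put $h_n=\dim R_n$. For $P$ in the basket of $Y$, write $H\sim i_PK_Y$
near $P$. Then $-qi_P\equiv1\pmod{r_P}$, so there is an integer
$s_P\equiv\pm b_Pi_P\pmod{r_P}$ with $1\le s_P\le r_P/2$ and
$\gcd(s_P,r_P)=1$. By \eqref{eq-diff},
\begin{equation}\label{eq-kappa}
\kappa(n):=\chi(nH)-\chi((n-q)H)
=2+\tfrac12qn^2H^3-\sum\theta_P(ns_P).
\end{equation}
Vanishing gives $\kappa(n)=h_n$ for $0<n<q$. From the definition of
$\theta_P$,
\[
4\theta_P(s_P)-\theta_P(2s_P)=s_P,\qquad
9\theta_P(s_P)-\theta_P(3s_P)=\min(3s_P,r_P).
\]
Put $\sigma=\sum s_P$. Eliminating $H^3$, as is done for anti-plurigenera
in \cite{CC}, we find
\begin{equation}\label{eq-h23}
h_2=4h_1-6+\sigma,\qquad h_3=9h_1-16+\sum\min(3s_P,r_P).
\end{equation}
\end{case}

\begin{case}
\textbf{The cover in case (vii).}
Here $q=5$ and $h_1\ge3$. Take a section $z\in R_1\setminus\CC[x,y]$. The
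Jacobian derivation of $x,y,z$ has degree $-2$. By Lemma \ref{lem-bound},
condition $(*)$ holds and $Y$ has a point of index at least $2$. So
$\sigma\ge1$, and \eqref{eq-h23} gives $h_2\ge7>\dim\CC[x,y,z]_2$. By
Proposition \ref{prop-main}, $R$ is a polynomial ring in sections of
degrees $1,1,1,2$.
\end{case}

\begin{case}
\textbf{The cover in case (vi).}
Here $q\ge7$. A third independent section of degree one would give a
derivation of degree $-(q-3)$, contrary to Lemma \ref{lem-bound}. Hence
$h_1=2$ and $h_2=2+\sigma$. Since $h_2\ge3$, we have $\sigma\ge1$.

Suppose that $\sigma=1$. Then the basket of $Y$ is a single point $P$, of
some index $r$, with $s_P=1$. Consider the third difference
\[
\varepsilon(n)=\chi(nH)-3\chi((n-1)H)+3\chi((n-2)H)-\chi((n-3)H).
\]
By Riemann--Roch it has period $r$, and its sum over a period is $rH^3$;
in particular, $rH^3\in\ZZ$. The equality $\kappa(1)=2$ says that
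$q\cdot rH^3=r-1$, so $r\equiv1\pmod q$. By \eqref{eq-kappa}, $\kappa(n)$
agrees with a quadratic polynomial for $0\le n\le r$. Hence
$\varepsilon(n)=\varepsilon(n-q)$ for $3\le n\le r$, and
\[
\varepsilon(0)=\varepsilon(r)=\varepsilon(r-q)=\dots=\varepsilon(1).
\]
But vanishing gives $\varepsilon(0)=1$ and $\varepsilon(1)=h_1-3=-1$.

Thus $\sigma\ge2$, and there is a section $z\in R_2\setminus\CC[x,y]$.
The Jacobian derivation of $x,y,z$ has degree $-m=-(q-4)$. By Lemma
\ref{lem-bound} we have $q=7$ and $m=3$, condition $(*)$ holds, and $Y$
has a point of index at least $3$. Now $\min(3s_P,r_P)\ge2s_P$, with
equality only if $r_P=2$. So \eqref{eq-h23} gives
\[
h_3>2+2\sigma\ge6=\dim\CC[x,y,z]_3.
\]
By Proposition \ref{prop-main}, $R$ is a polynomial ring in sections of
degrees $1,1,2,3$.
\end{case}

\begin{case}
\textbf{Proof of (vi) and (vii) of Theorem \ref{th-main}.}
We have shown that $Y\simeq\PP(1,1,2,3)$, respectively $\PP(1,1,1,2)$,
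with $G$ acting diagonally. We must check that $T=0$. The quotient
$X=Y/G$ is toric. Let $D_1,\dots,D_4$ be its invariant prime divisors, of
degrees $a_1,\dots,a_4$ with $\sum a_i=q$, and let $P_i$ be the torus
fixed point outside $D_i$. The singularities of $X$ are isolated, so $X$
is smooth away from the $P_i$. The local class group at $P_i$ is
$\Cl(X)/\ZZ D_i$. It has order $a_i|T|$, and $T$ injects into it. So
$P_i$ is a terminal quotient point of index $a_i|T|$ at which no non-zero
element of $T$ is Cartier. If a prime $p$ divided $|T|$, Lemma
\ref{lem-torsion} would give
\[
q\cdot\frac{|T|}{p}\cdot(p+1)=24,
\]
which is impossible for $q=5$ and $q=7$. Hence $X=Y$, and Theorem
\ref{th-main} is proved. \qed
\end{case}

\end{document}
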